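\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\title[A Noether inequality for alpha-invariants]{A Noether inequality for alpha-invariants of surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Varieties are defined over an algebraically closed field.
Its characteristic is arbitrary unless we specify it.}

\begin{document}

\begin{abstract}
We prove that the global log canonical threshold of a minimal
surface of general type $S$ is at least $2/(9K_S^2+18)$. This holds
in every characteristic, and the coefficient of $K_S^2$ is optimal
in characteristic two. For several classes of complex surfaces
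with $K_S^2\geqslant 221$, we improve the bound to $1/(4K_S^2+6)$,
a value attained by infinitely many Horikawa surfaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $S$ be a smooth projective surface whose canonical divisor is
nef and big, that is, a minimal surface of general type. The
$\alpha$-invariant of its canonical class, also known as the
\emph{global log canonical threshold} of $S$, is the number
$$
\alpha(S)=\mathrm{sup}\left\{\lambda\in\mathbb{Q}\ \left|\ %
\aligned
&(S,\lambda D)\ \text{is log canonical for every}\\
&\text{effective $\mathbb{Q}$-divisor}\ D\sim_{\mathbb{Q}}K_S
\endaligned\right.\right\}.
$$

\begin{remark}
\label{remark:numerical}
One may use numerical equivalence in this definition (cf.
\cite[Remark~3.3]{JL}). Indeed, if $D\equiv K_S$, then
$K_S-(1-\epsilon)D$ is big for every $\epsilon>0$. One may also
replace $S$ by its canonical model, because the contraction to this
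model is crepant.
\end{remark}

J.~Chen, M.~Chen and Jiang introduced $\alpha(S)$ in \cite{CCJ},
where it controls pencils of surfaces on minimal threefolds. Their
proof of the Noether inequality for threefolds uses the following
result of Koll\'ar.

\begin{theorem}[{\cite[Theorem~A.1]{CCJ}}]
\label{theorem:Kollar-1-2}
If $S$ is a complex surface with $K_S^2=1$ and $p_g(S)=2$, then
$\alpha(S)\geqslant\frac{1}{10}$.
\end{theorem}

Lower bounds for $\alpha(S)$ were later applied to bicanonical maps
of threefolds in \cite{CJY,JL}. Exact values are known for Burniat
surfaces and for some other abelian covers (see \cite{BCS} and the
references there). For an arbitrary surface, the best explicit bound
known to us also comes from Koll\'ar's method.

\begin{theorem}[{\cite[Remark~A.7.2]{CCJ}, \cite[Proposition~3.1]{CJY}, \cite[Proposition~3.4]{JL}}]
\label{theorem:Kollar-general}
Suppose that $S$ is a complex surface and
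$P_2=K_S^2+\chi(\mathcal{O}_S)\geqslant 14$. Then
$$
\alpha(S)\geqslant\frac{1}{(2P_2+1)K_S^2}.
$$
\end{theorem}

Here the denominator is quadratic in $K_S^2$. The closing remarks
of Koll\'ar's appendix to \cite{CCJ} suggest a linear inequality of
Noether type instead, with a constant that comes from examples of
Y.~Liu.\footnote{We quote this suggestion and its constant from
memory. No theorem or proof below depends on its wording.}

\begin{question}
\label{question:Kollar}
For complex surfaces, is $1/\alpha(S)$ bounded by a linear function
of $p_g(S)$? Does one have $\alpha(S)\gtrsim\frac{2}{15p_g(S)}$ as
$p_g(S)\to\infty$?
\end{question}

We will show that the first answer is yes and the second is no. Our
main result is

\begin{theorem}
\label{theorem:main}
Every minimal surface of general type $S$, in any characteristic,
satisfies
$$
\alpha(S)\geqslant\frac{2}{9(K_S^2+2)}.
$$
\end{theorem}

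Over $\mathbb{C}$, the Bogomolov--Miyaoka--Yau inequality gives
$K_S^2\leqslant 9p_g(S)+9$, and we get

\begin{corollary}
\label{corollary:pg}
If $S$ is a complex surface, then
$\alpha(S)\geqslant\frac{2}{81p_g(S)+99}$.
\end{corollary}

Bounds in the opposite direction are provided by

\begin{theorem}
\label{theorem:examples}
The following minimal surfaces of general type exist.
\begin{enumerate}
\item For every $m\geqslant 2$, a complex surface with a genus two
fibration, $K_S^2=6m-9$, $p_g(S)=3m-3$ and
$$
\alpha(S)\leqslant\frac{1}{4K_S^2+6}=\frac{1}{8p_g(S)-6}.
$$

\item A sequence of complex surfaces $S_r$ with $p_g(S_r)\to\infty$
and $\limsup p_g(S_r)\alpha(S_r)\leqslant\frac{1}{12}$.

\item For every $m\geqslant 1$, a surface in characteristic two
with $K_S^2=8m-5$ and
$$
\alpha(S)\leqslant\frac{2}{9(K_S^2+1)}.
$$
\end{enumerate}
\end{theorem}

Each of the first two series answers the second part of
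Question~\ref{question:Kollar} in the negative. The third shows
that Theorem~\ref{theorem:main} is asymptotically sharp. For many
complex surfaces, it is the first series that is extremal:

\begin{theorem}
\label{theorem:sharp}
Let $S$ be a complex minimal surface of general type with
$K_S^2\geqslant 221$. Suppose that at least one of the following
conditions holds:
\begin{enumerate}
\item $S$ has a genus two fibration,
\item $S$ has a connected \'etale cover of finite degree greater
than one (for example, $S$ is irregular),
\item $K_S^2<3p_g(S)-7$,
\item the canonical model of $S$ has no singular point of type
$\mathbb{E}_8$.
\end{enumerate}
Then
$$
\alpha(S)\geqslant\frac{1}{4K_S^2+6}.
$$
Equality holds for the surfaces in
Theorem~\ref{theorem:examples}(1) with $m\geqslant 39$.
\end{theorem}

We do not know whether conditions (1)--(4) can be omitted. The only
case that we cannot treat is a specific configuration of rational
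curves that is numerically a genus two fiber but does not move (see
Section~\ref{section:genus-two}). Thus, over $\mathbb{C}$, we place
the lower limit of $K_S^2\alpha(S)$ as $K_S^2\to\infty$ in the
interval $[\frac{2}{9},\frac{1}{4}]$, but we do not determine it.

Here is one application. Let $V$ be a smooth complex projective
threefold of general type fibered over a curve, let $F_1,\ldots,F_r$
be distinct general fibers, and let $v$ be their canonical volume.
By \cite[Theorem~4.2]{JL}, the restriction map
\begin{equation}
\label{equation:restriction}
H^0\big(V,mK_V\big)\longrightarrow\bigoplus_{i=1}^rH^0\big(F_i,mK_{F_i}\big)
\end{equation}
is onto for all $m\geqslant 2$, provided that
$\mathrm{vol}(V)>3rv/\min\{1,\alpha(F_0)\}$ for the minimal model
$F_0$ of every general fiber. So Theorem~\ref{theorem:main} implies

\begin{corollary}
\label{corollary:threefolds}
If $\mathrm{vol}(V)>\frac{27}{2}rv(v+2)$, then
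\eqref{equation:restriction} is onto for all $m\geqslant 2$.
\end{corollary}

Theorem~\ref{theorem:examples} is proved in
Section~\ref{section:examples}, Theorem~\ref{theorem:main} in
Sections~\ref{section:proof} and \ref{section:E8}, and
Theorem~\ref{theorem:sharp} in Section~\ref{section:genus-two}.
Unlike Koll\'ar's argument, ours uses no vanishing theorems. We
show that only four kinds of curves are very singular in comparison
with their canonical degree. We then split such a curve off a given
divisor and estimate the rest by intersection theory. The use of
convexity and inversion of adjunction together with curves of low
degree is a technique from the study of del Pezzo surfaces (see
\cite{Ch08,CMG}). Our estimates for horizontal components extend
the adjunction argument of \cite[\S~2.6]{CCJ}.

\section{Explicit examples}
\label{section:examples}

This section contains the proof of Theorem~\ref{theorem:examples}.
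The complex examples have a genus two fiber with a component of
multiplicity $12$. Such fibers appear in the classification of
Namikawa and Ueno \cite{NU}.

\subsection{Double covers with an elliptic singularity}
\label{subsection:construction}
Fix integers $b\geqslant e\geqslant 1$. On the surface
$\mathbb{F}_e$, choose a coordinate $t$ on the base and a fiber
coordinate $x$ such that the negative section $\sigma$ is given by
$x=\infty$. Let $\Phi$ be the fiber $t=0$. Sections of
$i\sigma+j\Phi$ are the polynomials $\sum_{l\leqslant i}c_l(t)x^l$
with $\deg c_l\leqslant j-le$.

Put $L=\sigma+b\Phi-K_{\mathbb{F}_e}$, and let
$p\colon W\to\mathbb{F}_e$ be the double cover $y^2=f(t,x)$ given by
a section $f$ of $2L$ that vanishes at $t=x=0$. Then
$K_W\sim p^*(\sigma+b\Phi)$ and $K_W^2=4b-2e$. Let $O\in W$ be the
point $t=x=y=0$, and put $u=x^2-t$. We make three assumptions.
\begin{enumerate}[(a)]
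\item The surface $W$ has at most Du Val singularities away from $O$.

\item One has $p^*\Phi=R_1+R_2$ for irreducible curves $R_1$ and
$R_2$ that are equal or are swapped by the involution $y\mapsto -y$.

\item Possibly after adding a polynomial in $x$ and $u$ to $y$, the
equation of $W$ becomes $y^2=u^3+h(x,u)$, where
$h(x,x^2v)=x^6h_1(x,v)$. Here $h_1$ is divisible by $x$, and all
monomials in $h_1-x^5$ have weight greater than $30$ for
$\mathrm{wt}(x)=6$ and $\mathrm{wt}(v)=10$.
\end{enumerate}

Let $\phi\colon W^\prime\to W$ be the weighted blow up of $O$ with
weights $(1,2,3)$ in the coordinates $(x,u,y)$. Its exceptional
curve $Z$ is the curve $y^2=u^3$ in $\mathbb{P}(1,2,3)$, which
misses both singular points of this plane. Hence $Z$ is a Cartier
divisor, $Z^2=-1$ and $K_{W^\prime}\sim\phi^*K_W-Z$. Along $Z$, the
surface $W^\prime$ can be singular only at the cusp of $Z$. There
it is given by
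$$
y^2=v^3+h_1(x,v),
$$
which is a Du Val point of type $\mathbb{E}_8$ in every
characteristic (see \cite[\S~24]{Lipman}). Since $t=x^2(1-v)$ in
this chart, we have $\phi^*p^*\Phi=2Z+R_1^\prime+R_2^\prime$, where
$R_i^\prime$ is the proper transform of $R_i$. Therefore
$$
K_{W^\prime}\sim D^\prime=\phi^*p^*\sigma+(2b-1)Z+b\big(R_1^\prime+R_2^\prime\big).
$$

We have $K_{W^\prime}\cdot Z=1$ and
$K_{W^\prime}\cdot\phi^*p^*\Phi=2$, so that
$K_{W^\prime}\cdot R_i^\prime=0$ by (b). The curves over $\sigma$
meet $K_{W^\prime}$ non-negatively, because $b\geqslant e$. Thus
$K_{W^\prime}$ is nef, and the minimal resolution $S$ of $W^\prime$
is a minimal surface of general type. The pull back of $Z$ to $S$
contains the central curve of the $\mathbb{E}_8$-configuration with
multiplicity $6$. Pulling back $D^\prime$, we obtain
\begin{equation}
\label{equation:example}
K_S^2=4b-2e-1,\qquad\qquad \alpha(S)\leqslant\frac{1}{12b-6}.
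\end{equation}

\subsection{Horikawa surfaces}
\label{subsection:Horikawa}
We work over $\mathbb{C}$. Let $m\geqslant 2$, $e=m$ and $b=2m-2$.
Then $2L\sim 6\sigma+6m\Phi$. For a general
$\epsilon\in\mathbb{C}$, let
$$
f=(x^2-t)^3+t^5x+\epsilon t^{6m}.
$$
The only base point of this pencil is $t=x=0$, so that (a) follows
from Bertini's theorem. Condition (b) holds because $f(0,x)=x^6$.
Condition (c) holds with
$$
h_1=x^5(1-v)^5+\epsilon x^{12m-6}(1-v)^{6m}.
$$
Now \eqref{equation:example} gives $K_S^2=6m-9$ and
$\alpha(S)\leqslant\frac{1}{24m-30}$. The system $|K_W|$ is free and
$h^0(W,K_W)=3m-2$. The canonical sections of $S$ are those sections
of $K_W$ that vanish at $O$, so that $p_g(S)=3m-3$. This proves
Theorem~\ref{theorem:examples}(1).

\subsection{Base changes}
\label{subsection:base-change}
Fix a surface $S$ from \S\ref{subsection:Horikawa}, and let $F$ be
its fiber over $t=0$. Let $\psi\colon S_r\to S$ be the double cover
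branched along $2r$ general fibers. Then
$K_{S_r}\sim\psi^*(K_S+rF)$ is nef and big, and
$$
r<p_g(S_r)=p_g(S)+h^0\big(S,K_S+rF\big)\leqslant 2p_g(S)+2r.
$$
The divisor $\psi^*F$ is a sum of two fibers isomorphic to $F$. If
$F^\prime$ is one of them, then
$K_{S_r}\equiv\psi^*K_S+2rF^\prime$. As $F^\prime$ has a component
of multiplicity $12$, we get $\alpha(S_r)\leqslant\frac{1}{24r}$ by
Remark~\ref{remark:numerical}. This proves
Theorem~\ref{theorem:examples}(2).

\subsection{Characteristic two}
\label{subsection:char-2}
Suppose that the ground field has characteristic two. Let
$m\geqslant 1$, $e=2m$ and $b=3m-1$. Then
$2L\sim 6\sigma+(10m+2)\Phi$. Let
$$
f=t(1+tx)(x^2+t)^2+t^5x+t^6g,\qquad g=g_0(t)+g_1(t)x+g_2(t)x^2,
$$
where $g_l$ is a general polynomial of degree $10m-4-2ml$. Since
$f(0,x)=0$, condition (b) holds with $R_1=R_2$. Since
$tu^2=u^3+(xu)^2$, the substitution $y\mapsto y+xu$ gives (c) with
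$$
h_1=x^3v^2(1+v)^2+x^5(1+v)^5+x^6(1+v)^6g.
$$

It remains to check (a). The singular points of $W$ lie over the
zeros of $df$. Such a point is of type $\mathbb{A}_1$ if the mixed
second derivative of $f$ does not vanish there. The sections $t^6g$
generate the $2$-jets of $2L$ at every point outside
$\sigma\cup\Phi$. So a worse singularity over a given such point
imposes three conditions on $g$, and for a general $g$ there are no
worse singularities. On $\Phi\setminus\sigma$ we have
$\partial f/\partial t=x^4$, which vanishes only under $O$. Near
$\sigma$, in the coordinate $z=1/x$, the equation of $W$ is
$$
y^2=(t^2z+tz^2)(1+tz^2)^2+t^5z^5+t^6z^6g.
$$
The coefficient of $z$ is the section $t^2$ of
$\mathcal{O}_{\mathbb{P}^1}(2)$. Hence the only singular point over
$\sigma$ is $t=z=y=0$. There the equation is $y^2=tz(t+z)$ up to
terms of order at least four, which is a point of type
$\mathbb{D}_4$.

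Thus \eqref{equation:example} gives $K_S^2=8m-5$ and
$\alpha(S)\leqslant\frac{1}{36m-18}$. This proves
Theorem~\ref{theorem:examples}(3).

\section{Local inequalities}
\label{section:local}

Let $X$ be a projective surface with Du Val singularities, let
$\pi\colon S\to X$ be its minimal resolution, and let $P$ be a point
of $X$. Proper transforms on $S$ are marked by a tilde. A
\emph{curve} on $X$ is always reduced and irreducible. For an
effective $\mathbb{Q}$-divisor $D$ on $X$, we write
$$
\tau(D)=\frac{1}{\mathrm{lct}_P(X,D)},
$$
with $\tau(D)=0$ if $P\notin\mathrm{Supp}(D)$.

\begin{lemma}
\label{lemma:convexity}
If $D=\sum a_iD_i$ with $a_i\geqslant 0$ and $D_i$ effective, then
$\tau(D)\leqslant\sum a_i\tau(D_i)$.
\end{lemma}

\begin{proof}
The number $\tau(D)$ is the supremum of the linear functions
$\mathrm{ord}_E(D)/A(E)$. Here $E$ runs over the prime divisors over
$X$ whose center contains $P$, and $A(E)$ is the log discrepancy.
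\end{proof}

The next statement is the standard inversion of adjunction (cf.
\cite[\S~3]{CMG}). We include its proof to make clear that the
characteristic plays no role.

\begin{theorem}
\label{theorem:adjunction}
Suppose that $X$ and a curve $C\ni P$ are smooth at $P$. Let
$\Omega$ be an effective $\mathbb{Q}$-divisor such that
$C\not\subset\mathrm{Supp}(\Omega)$ and
$(\Omega\cdot C)_P\leqslant 1$. Then $(X,aC+\Omega)$ is log
canonical at $P$ for every $a\leqslant 1$. In particular,
$\tau(D)\leqslant\mathrm{mult}_P(D)$.
\end{theorem}

\begin{proof}
We may take $a=1$. Put $m=\mathrm{mult}_P(\Omega)\leqslant 1$. On
the blow up of $P$, with exceptional curve $E$, the boundary becomes
$C^1+\Omega^1+mE$. At the point $C^1\cap E$, it satisfies our
hypotheses with respect to $C^1$. At every other point of $E$, it
satisfies them with respect to $E$. By induction, no sequence of
blow ups produces a coefficient greater than $1$. For the last
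assertion, take $a=0$ and a general curve $C$ that is smooth at $P$.
\end{proof}

Suppose that $P$ is singular. Let $E_1,\ldots,E_n$ be the curves
over $P$, numbered as in \cite{Bourbaki}, and let $(\omega_{ij})$ be
the inverse of the Cartan matrix $(-E_i\cdot E_j)$. This matrix is
positive definite and has positive entries. If
$\lambda_j=\tilde{D}\cdot E_j$, then the coefficient of $E_i$ in
$\pi^*D$ is $c_i=\sum_j\omega_{ij}\lambda_j$. When $D$ is a curve
$\Gamma\ni P$, we let
$$
\delta_P(\Gamma)=\sum_{i,j}\omega_{ij}\lambda_i\lambda_j.
$$
We put $\delta_P(\Gamma)=0$ if $P$ is a smooth point of $X$ or
$P\notin\Gamma$. We say that $\Gamma$ has \emph{type} $j$ at $P$ if
$\lambda_j=1$ and all other $\lambda_i$ vanish. The $\lambda_j$ are
non-negative integers. Together with the Cauchy--Schwarz inequality,
this gives
\begin{equation}
\label{equation:CS}
\delta_P(\Gamma)\geqslant\sum_j\lambda_j\omega_{jj},\qquad\qquad
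c_i^2\leqslant\omega_{ii}\,\delta_P(\Gamma).
\end{equation}
For any other curve $C$ on $X$, we have
\begin{equation}
\label{equation:local-intersection}
\Gamma\cdot C\geqslant\sum_{i,j}\omega_{ij}\lambda_j\big(\tilde{C}\cdot E_i\big).
\end{equation}

We need the following values (see the tables in \cite{Bourbaki}).
For $\mathbb{A}_n$, one has $\omega_{ij}=\frac{i(n+1-j)}{n+1}$ when
$i\leqslant j$. For $\mathbb{D}_n$ and $i\leqslant j\leqslant n-2$,
one has
$$
\omega_{ij}=i,\quad \omega_{i,n-1}=\omega_{in}=\frac{i}{2},\quad
\omega_{n-1,n}=\frac{n-2}{4},\quad
\omega_{n-1,n-1}=\omega_{nn}=\frac{n}{4}.
$$
For the remaining points, listing $j=1,\ldots,n$, one has
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \omega_{jj} & \omega_{4j} & \min_i\omega_{ij}\\ \hline
\mathbb{E}_6 & \frac43,2,\frac{10}{3},6,\frac{10}{3},\frac43 & 2,3,4,6,4,2 & \geqslant\frac23\\
\mathbb{E}_7 & 2,\frac72,6,12,\frac{15}{2},4,\frac32 & 4,6,8,12,9,6,3 & \geqslant 1\\
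\mathbb{E}_8 & 4,8,14,30,20,12,6,2 & 10,15,20,30,24,18,12,6 & 2,3,4,6,5,4,3,2
\end{array}
$$
In particular, $\delta_P(\Gamma)\geqslant\frac12$ whenever $\Gamma$
contains the singular point $P$. For $\mathbb{D}_n$ and
$\mathbb{E}_n$, we call $E_{n-2}$ and $E_4$, respectively, the
\emph{central curve}.

The following lemma expresses the known fact that these two kinds
of points are weakly exceptional (cf. \cite{Prokhorov}).

\begin{lemma}
\label{lemma:central}
Suppose that $P$ is of type $\mathbb{D}_n$ or $\mathbb{E}_n$. Then
$\tau(D)$ is the coefficient of the central curve in $\pi^*D$. In
particular, $\tau$ is linear.
\end{lemma}

\begin{proof}
Denote the central curve by $G_0$ and its coefficient by $\gamma_0$.
Clearly, $\tau(D)\geqslant\gamma_0$, and we may assume that
$\gamma_0>0$. Let $G_1,\ldots,G_{r-1}$ be one of the three arms,
numbered outwards, with coefficients $\gamma_1,\ldots,\gamma_{r-1}$.
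Put $\gamma_r=0$ and $x_i=\gamma_i-\gamma_{i+1}$. For $i\geqslant 1$,
we have $x_i-x_{i-1}=\tilde{D}\cdot G_i\geqslant 0$. Since
$\sum x_i=\gamma_0$ and $r\geqslant 2$, it follows that
$x_0\leqslant\gamma_0/2$. The numbers $x_0$ of the three arms add up
to $\gamma_0+\tilde{D}\cdot G_0$. So each of them is at least
$\tilde{D}\cdot G_0$. Hence $x_i\geqslant\tilde{D}\cdot G_i$ for
every $i\geqslant 0$, that is,
$$
\gamma_{i+1}+\tilde{D}\cdot G_i\leqslant\gamma_i\leqslant\gamma_0.
$$
Given a point over $P$, let $G_i$ be the exceptional curve through
it that is closest to the center. By
Theorem~\ref{theorem:adjunction} applied to $G_i$, the pair
$(S,\frac{1}{\gamma_0}\pi^*D)$ is log canonical at this point.
\end{proof}

\begin{corollary}
\label{corollary:local}
Let $\Gamma$ be a curve through $P$, and write $\tau=\tau(\Gamma)$
and $\delta_P=\delta_P(\Gamma)$.
\begin{enumerate}[(i)]
\item Let $P$ be of type $\mathbb{A}_n$, where $n=0$ means that $P$
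is smooth. Let $m$ be the largest multiplicity of $\tilde{\Gamma}$
at a point over $P$. Then $\tau\leqslant c+m$ for a number $c$ with
$0\leqslant c\leqslant\delta_P$ and
$c^2\leqslant\frac{n+1}{4}\delta_P$.

\item Let $P$ be of type $\mathbb{D}_n$. Then $\delta_P\geqslant 1$,
$\tau\leqslant 2\delta_P-1$ and $\tau^2\leqslant(n-2)\delta_P$. If
a curve $C\ne\Gamma$ has type $n-1$ or $n$ at $P$, then
$\tau\leqslant 2\,\Gamma\cdot C$.

\item Let $P$ be of type $\mathbb{E}_6$ or $\mathbb{E}_7$. Then
$\tau^2\leqslant 12\delta_P$. If $\delta_P\leqslant\frac{10}{3}$,
then $\tau\leqslant 4$.

\item Let $P$ be of type $\mathbb{E}_8$. Then $\delta_P\geqslant 2$
and $\tau^2\leqslant 30\delta_P$. If $\delta_P<6$, then either
$\Gamma$ has type $8$ and $(\delta_P,\tau)=(2,6)$, or $\Gamma$ has
type $1$ and $(\delta_P,\tau)=(4,10)$. For every curve $C\ne\Gamma$
through $P$, one has $\Gamma\cdot C\geqslant 2$ and
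$\tau\leqslant 5\,\Gamma\cdot C$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), let $c$ be the largest $c_i$, or $c=0$ if $n=0$. The divisor
$\sum c_iE_i$ has simple normal crossings. So
Lemma~\ref{lemma:convexity} and Theorem~\ref{theorem:adjunction},
applied on $S$, give $\tau\leqslant c+m$. The bounds for $c$ follow
from \eqref{equation:CS} and
$\omega_{ij}\leqslant\omega_{jj}\leqslant\frac{n+1}{4}$.

In the other cases, Lemma~\ref{lemma:central} gives
$\tau=\sum_j\omega_{lj}\lambda_j$, where $E_l$ is the central curve.
Everything now follows from \eqref{equation:CS},
\eqref{equation:local-intersection} and the listed values. In (ii),
we use $\omega_{lj}\leqslant 2\omega_{jj}-1$ and
$\omega_{lj}\leqslant 2\min\{\omega_{n-1,j},\omega_{nj}\}$. In
(iii), we use that $\delta_P\geqslant 4$ if
$\sum\lambda_j\geqslant 2$. In (iv), we use that
$\delta_P\geqslant 8$ if $\sum\lambda_j\geqslant 2$, and that
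$\omega_{4j}\leqslant 5\min_i\omega_{ij}$.
\end{proof}

\section{The proof}
\label{section:proof}

From now on, $S$ is a minimal surface of general type, and
$\pi\colon S\to X$ is the contraction to its canonical model. Then
$K=K_X$ is an ample Cartier divisor. Put $d=K^2$. Fix a point
$P\in X$ and an effective $\mathbb{Q}$-divisor $D\equiv K$. By
Remark~\ref{remark:numerical}, Theorem~\ref{theorem:main} amounts
to the inequality
\begin{equation}
\label{equation:goal}
\tau(D)\leqslant\frac{9}{2}d+9.
\end{equation}

For a curve $\Gamma\subset X$, we write
$$
k=K\cdot\Gamma,\qquad \tau=\tau(\Gamma),\qquad
\delta=2p_a\big(\tilde{\Gamma}\big)+\sum_{Q\in X}\delta_Q(\Gamma).
$$
Here $k$ is a positive integer, and each non-zero summand of
$\delta$ is at least $\frac12$. The adjunction formula on $S$ and
the Hodge index theorem give
\begin{equation}
\label{equation:adjunction}
\Gamma^2=\delta-k-2,\qquad\qquad \delta\leqslant\frac{k^2}{d}+k+2.
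\end{equation}

\begin{lemma}
\label{lemma:rank}
The number $n$ of curves over $P$ is at most $5d+33$.
\end{lemma}

\begin{proof}
We have $n<\mathrm{rk}\,\mathrm{NS}(S)\leqslant b_2(S)$ and
$b_1(S)\leqslant 2h^1(\mathcal{O}_S)$. By Noether's formula,
$$
b_2(S)=12\chi(\mathcal{O}_S)-d-2+2b_1(S)\leqslant 12p_g(S)+10-d.
$$
It remains to use Noether's inequality $2p_g(S)\leqslant d+4$, which
holds in every characteristic by \cite{Liedtke}.
\end{proof}

Let us call a curve $\Gamma$ \emph{special} if
$\tau>(4+\frac{6}{d})k$. If there are no special curves, then
$\tau(D)\leqslant 4d+6$ by Lemma~\ref{lemma:convexity}.

\begin{lemma}
\label{lemma:special}
Every special curve $\Gamma$ is of one of the following kinds:
\begin{enumerate}[(I)]
\item $P$ is of type $\mathbb{E}_8$, $\Gamma$ has type $8$ at $P$, $k=1$ and $\tau=6$;
\item $P$ is of type $\mathbb{E}_8$, $\Gamma$ has type $1$ at $P$, $k=2$ and $\tau=10$;
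\item $P$ is of type $\mathbb{D}_{12}$, $\Gamma$ has type $11$ or $12$ at $P$, $k=1$ and $\tau=5$;
\item $P$ is of type $\mathbb{D}_{11}$, $\Gamma$ has type $10$ or $11$ at $P$, $k=1$ and $\tau=\frac92$.
\end{enumerate}
\end{lemma}

\begin{proof}
We combine Corollary~\ref{corollary:local} with
\eqref{equation:adjunction} and Lemma~\ref{lemma:rank}.

Suppose that $P$ is smooth or of type $\mathbb{A}_n$. Then
$\delta\geqslant\delta_P+m(m-1)$, which gives
$\tau\leqslant\delta+1$. If $k\leqslant 3d+5$, then
$k^2-6k<(k-1)(k-5)\leqslant 3d(k-1)$, so that
$$
\tau\leqslant\frac{k^2}{d}+k+3\leqslant\Big(4+\frac6d\Big)k.
$$
If $k\geqslant 3d+6$, then $3d(k+2)\leqslant k^2$, so that
$\delta\leqslant\frac{4k^2}{3d}$. Hence
$m\leqslant 1+\sqrt{\delta}\leqslant 2k$ and
$$
c^2\leqslant\frac{5d+34}{3d}k^2\leqslant\Big(2+\frac3d\Big)^2k^2.
$$
In neither case is $\Gamma$ special.

Suppose that $P$ is of type $\mathbb{D}_n$. The inequalities
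$(4+\frac6d)k<\tau\leqslant 2\delta-1$ give
$$
2k(d+3-k)<3d.
$$
The left hand side is concave in $k$, and it equals $4d+4$ for $k=2$
and for $k=d+1$. Hence $k=1$ or $k\geqslant d+2$. In the latter
case, $\delta\leqslant\frac{2k^2}{d}$ and
$$
\Big(4+\frac6d\Big)^2k^2<\tau^2\leqslant(n-2)\delta\leqslant\Big(10+\frac{62}{d}\Big)k^2.
$$
This says that $6d^2-14d+36<0$, which never holds. So $k=1$. Then
$d\geqslant 5$ and $\delta_P\leqslant\frac{16}{5}$. Since
$16<\tau^2\leqslant(n-2)\delta_P$, we have $n\geqslant 8$. If
$\lambda_{n-1}=\lambda_n=0$, then
$\tau=\sum\lambda_j\omega_{jj}\leqslant\delta_P<4$. Thus
$\lambda_{n-1}+\lambda_n\geqslant 1$. If $\sum\lambda_j\geqslant 2$,
then $\delta_P\geqslant\frac n4+2\geqslant 4$. Therefore $\Gamma$
has type $n-1$ or $n$. Now $\tau=\frac{n-2}{2}>4$ and
$\delta_P=\frac n4\leqslant\frac{16}{5}$, which leaves (III) and
(IV).

Suppose that $P$ is of type $\mathbb{E}_6$ or $\mathbb{E}_7$. From
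$\tau^2\leqslant 12\delta$ we get
$$
\Big(16+\frac{36}{d}+\frac{36}{d^2}\Big)k^2<12(k+2).
$$
Then $k=1$ and $d\geqslant 3$. So $\delta\leqslant\frac{10}{3}$ and
$\tau\leqslant 4$, a contradiction.

Finally, suppose that $P$ is of type $\mathbb{E}_8$. From
$\tau^2\leqslant 30\delta$ we get
$$
\Big(16+\frac{18}{d}+\frac{36}{d^2}\Big)k^2<30(k+2).
$$
Then $k=1$, or $k=2$ and $d\geqslant 3$, or $k=3$ and $d>27$. In
each case $\delta<6$. If $\tau=6$, then $k=1$, and we get (I).
Otherwise $\tau=10$, $\delta_P=4$ and $k\leqslant 2$. If $k=1$, then
\eqref{equation:adjunction} forces $d=1$, and $\Gamma$ is not
special. So we get (II).
\end{proof}

\begin{remark}
\label{remark:small-degree}
In this list $\tau\leqslant 6k$. So there are no special curves when
$d\leqslant 3$, and then $\alpha(S)\geqslant\frac{1}{4d+6}$. For
$d=1$, this extends Theorem~\ref{theorem:Kollar-1-2} to all
characteristics and all values of $p_g(S)$. For $d=3$, it is sharp
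by Theorem~\ref{theorem:examples}(1).
\end{remark}

\begin{lemma}
\label{lemma:II-III}
Suppose that $d\geqslant 16$ and that there is a special curve $C$
of kind (II) or (III). Then
$\tau(D)\leqslant\frac{15}{4}d+10\leqslant 4d+6$.
\end{lemma}

\begin{proof}
We have $\delta_P(C)=K\cdot C+2$ and $C^2\leqslant\frac14$. By
\eqref{equation:adjunction}, the curve $C$ contains no other
singular point of $X$, and $C^2=0$. Let $F=C$ in case (II), and let
$F=2C$ in case (III). Then $\pi^*F$ is an integral divisor,
$K\cdot F=2$ and $\tau(F)=10$.

Write $D=bF+\sum g_i\Gamma_i$, where the $\Gamma_i$ are distinct
curves different from $C$. Let $\Gamma$ be one of them, let $g$ be
its coefficient, and put $z=\Gamma\cdot F\in\mathbb{Z}$. We claim
that
\begin{equation}
\label{equation:II-III}
3k-\frac45\tau\geqslant(b-4)z.
\end{equation}
If $z=0$, then $\tau=0$, and this is clear. Let $z\geqslant 1$. As
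$\sum g_i\Gamma_i\cdot F=2$, we have $g\leqslant 2$. Moreover,
$$
k=D\cdot\Gamma\geqslant bz+g(\delta-k-2).
$$
If $P\notin\Gamma$, this gives $3k\geqslant bz-4$, while $\tau=0$.
If $P\in\Gamma$, we use Corollary~\ref{corollary:local}. In case
(II), we have $\delta\geqslant 2$, so that $3k\geqslant bz$, while
$\tau\leqslant 5z$. In case (III), we have $\delta\geqslant 1$, so
that $3k\geqslant bz-2$, while $\tau\leqslant z$. This proves
\eqref{equation:II-III}. Summing it with the weights $g_i$ and using
the linearity of $\tau$, we get
$$
3(d-2b)-\frac45\big(\tau(D)-10b\big)\geqslant 2(b-4),
$$
which is the required inequality.
\end{proof}

\begin{lemma}
\label{lemma:IV}
Suppose that $d\geqslant 16$ and that there is a special curve $C$
of kind (IV). Then $\tau(D)\leqslant 4d-2$.
\end{lemma}

\begin{proof}
By \eqref{equation:adjunction}, the curve $C$ contains no other
singular point of $X$, and $C^2=-\frac14$. Let $\Gamma\ne C$ be a
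curve, and put $y=\Gamma\cdot C$. We claim that $y\leqslant k$.
Suppose that $y>k$. If $P\in\Gamma$, then $\delta\geqslant 1$. If
$P\notin\Gamma$, then $y$ is an integer, so that $y\geqslant 2$. In
both cases, $\Gamma^2=\delta-k-2>-2y^2$. The Hodge index theorem for
$K+4C$ and $\Gamma+4yC$ now yields the contradiction
$$
25y^2>(k+4y)^2\geqslant(d+4)\big(\Gamma^2+4y^2\big)>40y^2.
$$

Write $D=aC+\Omega$ with $C\not\subset\mathrm{Supp}(\Omega)$. Then
$\Omega\cdot C=1+\frac a4$, and the claim gives
$d\geqslant 1+\frac54a$. By Corollary~\ref{corollary:local}(ii), we
have $\tau(D)\leqslant\frac92a+2\,\Omega\cdot C=5a+2\leqslant 4d-2$.
\end{proof}

\begin{lemma}
\label{lemma:I}
Suppose that $d\geqslant 7$, and let $C$ be a special curve of kind
(I). Then \eqref{equation:goal} holds. If, in addition,
$d\geqslant 221$ and $\tau(D)>4d+6$, then
\begin{enumerate}[(i)]
\item $C^2=0$, and $P$ is the only point of type $\mathbb{E}_8$ on $C$,
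\item $\pi^*(2C)$ is an integral divisor whose support is a tree of
smooth rational curves with normal crossings,
\item $D$ has a component $\Gamma$ with $\Gamma\cdot C=\frac12$
whose coefficient is greater than $1$.
\end{enumerate}
\end{lemma}

We postpone the proof to Section~\ref{section:E8}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $d\leqslant 6$, then Lemmas~\ref{lemma:convexity} and
\ref{lemma:special} give $\tau(D)\leqslant\max\{4d+6,6d\}$, which
implies \eqref{equation:goal}. So let $d\geqslant 7$. By
Lemma~\ref{lemma:I}, we may assume that there is no special curve of
kind (I). Then $\tau(D)\leqslant\max\{4d+6,5d\}$, which implies
\eqref{equation:goal} for $d\leqslant 15$. For $d\geqslant 16$, we
have $\tau(D)\leqslant 4d+6$ by Lemmas~\ref{lemma:convexity},
\ref{lemma:II-III} and \ref{lemma:IV}.
\end{proof}

\section{The proof of Lemma~\ref{lemma:I}}
\label{section:E8}

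Throughout this section, $d\geqslant 7$, the point $P$ is of type
$\mathbb{E}_8$, and $C$ is a curve of type $8$ at $P$ with
$K\cdot C=1$.

\begin{lemma}
\label{lemma:shape}
One of the following two cases holds.
\begin{enumerate}[(a)]
\item Assertions (i) and (ii) of Lemma~\ref{lemma:I} are true.
\item One has $C^2=-\frac1n$ for a positive integer $n$. If $n=1$,
then $P$ is the only singular point of $X$ on $C$. If
$n\geqslant 2$, then there is exactly one more such point $Q$, it is
of type $\mathbb{A}_{n-1}$, and $C$ has type $1$ at $Q$ for a
suitable orientation of the chain.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{equation:adjunction}, we have
$$
1+C^2=2p_a\big(\tilde{C}\big)+\sum_{Q\ne P}\delta_Q(C)\leqslant\frac87.
$$
So $\tilde{C}\cong\mathbb{P}^1$. The values in
Section~\ref{section:local} show that
$\omega_{ii}+\omega_{jj}+2\omega_{ij}\geqslant 2$ for every Du Val
point. Hence, at each singular point $Q\ne P$ of $X$ lying on $C$,
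the curve $C$ has some type $j$ with $\omega_{jj}\leqslant\frac87$.
There are two possibilities. Either $E_j$ is an end of an
$\mathbb{A}_{n-1}$-chain and $\omega_{jj}=1-\frac1n$, or
$\omega_{jj}=1$. The latter happens for the middle curve of
$\mathbb{A}_3$, for $j=1$ in $\mathbb{D}_n$, and for the ends of
$\mathbb{D}_4$. In these cases all $2\omega_{ij}$ are integers.
Finally, if there is more than one point $Q$, then there are exactly
two, both of type $\mathbb{A}_1$, because
$\frac12+\frac23>\frac87$.
\end{proof}

Write $D=aC+\sum g_i\Gamma_i$, where the $\Gamma_i$ are distinct
curves different from $C$, and all $g_i>0$. Put
$$
w=\sum g_i\Gamma_i\cdot C=1-aC^2.
$$
Then $1\leqslant w\leqslant 1+a$. Let $\Gamma$ be one of the curves
$\Gamma_i$, let $g$ be its coefficient, and put $y=\Gamma\cdot C$.
Consider the two inequalities
\begin{align}
\Big(\frac92k-\tau\Big)w&\geqslant\Big(\frac32a-9\Big)y,\label{equation:A}\\
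(4k-\tau)w&\geqslant(2a-6)y.\label{equation:B}
\end{align}
We have $d=a+\sum g_iK\cdot\Gamma_i$ and
$\tau(D)=6a+\sum g_i\tau(\Gamma_i)$. Summing with the weights $g_i$,
we obtain

\begin{corollary}
\label{corollary:sum}
If \eqref{equation:A} holds for every $\Gamma_i$, then
$\tau(D)\leqslant\frac92d+9$. If \eqref{equation:B} holds for every
$\Gamma_i$, then $\tau(D)\leqslant 4d+6$.
\end{corollary}

If $y=0$, then $\tau=0$, and both inequalities hold. So we assume
that $y>0$. We have
\begin{equation}
\label{equation:D-Gamma}
k=D\cdot\Gamma\geqslant ay+g\Gamma^2=ay-g(k+2-\delta).
\end{equation}
Since $gy\leqslant w$, this implies
\begin{equation}
\label{equation:key}
ky+w\max\{0,k+2-\delta\}\geqslant ay^2.
\end{equation}

\begin{lemma}
\label{lemma:through-P}
Suppose that $P\in\Gamma$. Then \eqref{equation:A} holds. If
$a\geqslant 12$, then \eqref{equation:B} holds too.
\end{lemma}

\begin{proof}
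By Corollary~\ref{corollary:local}(iv), we have $y\geqslant 2$,
$\delta\geqslant 2$ and $\tau\leqslant 5y$. Then
\eqref{equation:key} gives
$k\geqslant\frac{ay^2}{y+w}\geqslant\frac{2ay}{2+w}$. Hence, for
every $\mu>0$,
$$
\frac{(\mu k-\tau)w}{y}\geqslant\varphi_\mu(w)=\frac{2\mu aw}{2+w}-5w.
$$
The function $\varphi_\mu$ is concave, so that it suffices to
consider $w=1$ and $w=1+a$. We have
$\varphi_{9/2}(1)=3a-5\geqslant\frac32a-9$ and
$\varphi_4(1)=\frac83a-5\geqslant 2a-6$. Moreover,
$$
\varphi_{9/2}(1+a)-\Big(\frac32a-9\Big)=\frac{5a^2-13a+24}{2(a+3)},\qquad
\varphi_4(1+a)-(2a-6)=\frac{a^2-12a+3}{a+3}.
$$
The first fraction is always positive. The second is positive for
$a\geqslant 12$.
\end{proof}

Let us call $\Gamma$ \emph{bad} if $P\notin\Gamma$ and
\eqref{equation:B} fails. When $\tau=0$, inequality
\eqref{equation:B} implies \eqref{equation:A}. So it remains to
study bad curves. If $\Gamma$ is bad, then
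\begin{equation}
\label{equation:bad}
ay>2kw+3y.
\end{equation}
In particular, $ay>k$, so that $\Gamma^2=\delta-k-2<0$ by
\eqref{equation:D-Gamma}. Substituting \eqref{equation:bad} into
\eqref{equation:key}, we get
\begin{equation}
\label{equation:bad-2}
w\big(2ky-k-2+\delta\big)<ky-3y^2.
\end{equation}

\begin{lemma}
\label{lemma:bad-a}
In case (a), every bad curve has $y=\frac12$ and $g>1$, and it
satisfies \eqref{equation:A}.
\end{lemma}

\begin{proof}
Here $w=1$ and $2y\in\mathbb{Z}$. By \eqref{equation:bad-2}, we have
$k(y-1)+3y^2<2$, so that $y=\frac12$. As $y$ is not an integer,
$\Gamma$ contains a singular point of $X$. Hence
$\delta\geqslant\frac12$, and \eqref{equation:D-Gamma} gives
$$
k\geqslant\frac a2-g\Big(k+\frac32\Big).
$$
If $g\leqslant 1$, then $4k\geqslant a-3$, which is
\eqref{equation:B}. So $g>1$. On the other hand, $g\leqslant w/y=2$.
Thus $3k\geqslant\frac a2-3$, which is \eqref{equation:A}.
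\end{proof}

\begin{lemma}
\label{lemma:bad-b}
In case (b), every bad curve has $k=1$ and satisfies
\eqref{equation:A}. If, in addition, $a>24$, then $y=\frac3n$ and
$a>2n$, the divisor $G=\Gamma+3C$ satisfies
$G\cdot C=G\cdot\Gamma=0$, and $\pi^*G$ is integral.
\end{lemma}

\begin{proof}
Since $\pi^*(nC)$ is integral, $j=ny$ is an integer. Since
$w>\frac an$, inequality \eqref{equation:bad} gives
$j\geqslant 2k+1$.

Suppose for a moment that $y<1$. Then $\Gamma$ meets $C$ only at
$Q$, and $\tilde{\Gamma}\cdot\tilde{C}=0$. So
$j=\sum\lambda_i(n-i)$, where the $\lambda_i$ are the intersection
numbers of $\tilde{\Gamma}$ with the curves over $Q$. In particular,
$i\geqslant n-j$ whenever $\lambda_i\ne 0$. Thus
\eqref{equation:CS} gives
\begin{equation}
\label{equation:delta-Q}
\delta_Q(\Gamma)\geqslant\sum_i\lambda_i\frac{i(n-i)}{n}\geqslant j(1-y).
\end{equation}
The resulting bound $\delta_Q(\Gamma)\geqslant j(1-y)$ is trivial
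for $y\geqslant 1$, where we put $\delta_Q(\Gamma)=0$ if $n=1$.

Assume that $k\geqslant 2$. If $y\geqslant 1$, then
$2ky-k-2\geqslant 0$. As $w\geqslant 1$, inequality
\eqref{equation:bad-2} gives $k(y-1)+3y^2<2$, which is false. If
$y<1$, then $\delta\geqslant(2k+1)(1-y)$, so that
$$
2ky-k-2+\delta\geqslant k-1-y>0.
$$
Now \eqref{equation:bad-2} gives $(k-1)(1-y)<2y-3y^2$. Then
$1-3y+3y^2<0$, which is also false. Therefore $k=1$ and
$j\geqslant 3$.

Let $G=\Gamma+jC$ and $e=G\cdot\Gamma=\Gamma^2+jy$. Then
$G\cdot C=0$ and $G^2=e$. Since $\Gamma^2=\delta-3$, it follows from
\eqref{equation:delta-Q} that
\begin{equation}
\label{equation:e}
e\geqslant j-3+\big(\delta-\delta_Q(\Gamma)\big)\geqslant 0,\qquad\qquad
0<-\Gamma^2\leqslant 3y.
\end{equation}
For the last inequality, use $\delta\geqslant 3(1-y)$. Thus $G$ is
nef, and $ge\leqslant D\cdot G=j+1$. Multiplying
\eqref{equation:D-Gamma} by $e$, we get
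$$
aey\leqslant e-(j+1)\Gamma^2=jy-j\Gamma^2\leqslant 4jy.
$$
Hence $(j-3)a\leqslant ae\leqslant 4j$. For $k=1$ and $\tau=0$,
inequality \eqref{equation:A} reads $(j-3)a\leqslant 3n+6j$, so that
it holds.

Now let $a>24$. Then $j=3$ and $e<\frac12$, and \eqref{equation:bad}
gives $a>2n$. By \eqref{equation:e}, the curve $\Gamma$ contains no
singular point of $X$ other than $Q$. The coefficients of $\pi^*G$
over $P$ are integers. The equality $\pi^*G\cdot\tilde{C}=0$ then
shows that the first curve of the chain over $Q$ has an integer
coefficient. Intersecting $\pi^*G$ with the curves of this chain one
after another, we see that all of them do. So $\pi^*G$ is integral.
Then $e=G^2$ is an integer, and $e=0$.
\end{proof}

Thus \eqref{equation:A} holds for every $\Gamma_i$, and
\eqref{equation:goal} follows from Corollary~\ref{corollary:sum}.
For the second part of Lemma~\ref{lemma:I}, we need one more
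estimate.

\begin{lemma}
\label{lemma:genus-three}
In case (b), suppose that $d\geqslant 221$, that $a>24$, and that
there is a bad curve. Then $\tau(D)\leqslant 4d+6$.
\end{lemma}

\begin{proof}
Denote this curve by $\Gamma_0$, and let $b$ be its coefficient in
$D$. With $G=\Gamma_0+3C$ and $u=a-3b$, we have
$$
D=bG+uC+\Omega,
$$
where $\Omega$ is effective and contains neither $C$ nor $\Gamma_0$.
The number $u$ may be negative. Intersecting $D$ with $G$, $C$ and
$\Gamma_0$, and using Lemma~\ref{lemma:bad-b}, we find
$$
\Omega\cdot G=4,\qquad \Omega\cdot C=1+\frac un,\qquad
u\leqslant\frac n3<\frac a6.
$$

Let $\Gamma$ be a component of $\Omega$, and put
$z=\Gamma\cdot G\in\mathbb{Z}$. Then $z\geqslant 3y$ and
$\tau\leqslant 5y\leqslant\frac53z$. We claim that
$$
4k-\tau\geqslant\frac45\big(bz+uy-8z\big).
$$
This is clear if $z=0$. Otherwise $g\leqslant 4$ and
$k\geqslant bz+uy-g(k+2-\delta)$. If $P\notin\Gamma$, then $\tau=0$
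and $5k\geqslant bz+uy-8$. If $P\in\Gamma$, then $\delta\geqslant 2$
and $5k\geqslant bz+uy$. In both cases the claim follows.

Summing over $\Omega$ and using $u(1+\frac un)\geqslant u$, we get
$$
4(d-a-b)-\big(\tau(D)-6a\big)\geqslant\frac45(4b+u-32).
$$
Since $b=\frac{a-u}{3}$, this gives
$$
4d-\tau(D)\geqslant\frac25a-\frac85u-\frac{128}{5}\geqslant\frac{2}{15}a-\frac{128}{5}.
$$
If $a\geqslant 147$, the right hand side is at least $-6$. If
$a<147$, then
$\tau(D)\leqslant 6a+\frac53\,\Omega\cdot G<889<4d+6$.
\end{proof}

Suppose now that $d\geqslant 221$ and $\tau(D)>4d+6$. Since
$\tau(D)\leqslant 6a+5w\leqslant 11a+5$, we have $a>24$. By
Corollary~\ref{corollary:sum} and Lemma~\ref{lemma:through-P}, there
is a bad curve. Lemma~\ref{lemma:genus-three} excludes case (b). So
we are in case (a), and assertion (iii) follows from
Lemma~\ref{lemma:bad-a}. Lemma~\ref{lemma:I} is proved.

\section{The proof of Theorem~\ref{theorem:sharp}}
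\label{section:genus-two}

We keep the notation of Section~\ref{section:proof} and work over
$\mathbb{C}$. Suppose that $d\geqslant 221$ and $\tau(D)>4d+6$. We
must show that none of the conditions of
Theorem~\ref{theorem:sharp} holds.

By Lemmas~\ref{lemma:special}, \ref{lemma:II-III} and
\ref{lemma:IV}, there is a special curve $C$ of kind (I). This rules
out condition (4). By Lemma~\ref{lemma:I}, the divisor $F=\pi^*(2C)$
is integral and nef, with $F^2=0$ and $K_S\cdot F=2$. It is not a
non-trivial multiple of an integral divisor, because
$B^2+K_S\cdot B$ is even for every such divisor $B$. So $F$ is
numerically connected by Zariski's lemma. Its support is simply
connected, so that the exponential sequence shows that
$\mathrm{Pic}(F)$ has no torsion.

We say that $F$ \emph{moves} if it is a fiber of a fibration of $S$
over a curve. Such a fibration has genus two.

\begin{lemma}
\label{lemma:does-not-move}
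The divisor $F$ does not move.
\end{lemma}

\begin{proof}
Suppose that it does. Since $S$ is minimal and of general type, the
hyperelliptic involution of the fibers is an automorphism $\iota$ of
$S$, and it descends to $X$. It preserves $C$, and it fixes $P$ by
Lemma~\ref{lemma:I}(i). As $\tau$ is linear, we may replace $D$ by
$\frac12(D+\iota^*D)$ without changing $\tau(D)$. Take $\Gamma$ as
in Lemma~\ref{lemma:I}(iii). Since $D\cdot C=1$, there is only one
such curve, so that $\iota(\Gamma)=\Gamma$. But $\tilde{\Gamma}$ is
a section of the fibration. Hence $\iota$ fixes it pointwise.

For a fixed point $R\in S$, put
$\varepsilon(R)=\det(d\iota_R)=\pm 1$. Then $\varepsilon(R)=-1$ if
and only if $R$ lies on a curve of fixed points. The sign
$\varepsilon(R)$ describes the action of $\iota$ on the fiber of
$\mathcal{O}_S(K_S)=\pi^*\mathcal{O}_X(K)$. So it depends only on
$\pi(R)$.

The curves $E_1,\ldots,E_8$ over $P$ are all invariant. The central
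curve $E_4$ contains three fixed points, so that it is fixed
pointwise. Thus $\varepsilon=-1$ at all fixed points over $P$. It
follows that exactly one of any two consecutive curves in the chain
$$
E_4,\ E_5,\ E_6,\ E_7,\ E_8,\ \tilde{C}
$$
is fixed pointwise. Hence $\iota$ acts non-trivially on
$\tilde{C}\cong\mathbb{P}^1$, with two fixed points. One of them
lies over $P$. Denote the other by $R$. Since $K_S\cdot\tilde{C}=1$
is odd, the signs at these two points are opposite, so that
$\varepsilon(R)=1$.

The map $\tilde{C}\to C$ is bijective. Therefore $P$ and $\pi(R)$
are the only fixed points on $C$. The curve $\Gamma$ meets $C$, and
it misses $P$ by Corollary~\ref{corollary:local}(iv). So
$\pi(R)\in\Gamma$. As $\tilde{\Gamma}$ is fixed pointwise, this
gives $\varepsilon(R)=-1$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:moves}
Each of the conditions (1), (2) and (3) of
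Theorem~\ref{theorem:sharp} implies that $F$ moves.
\end{lemma}

\begin{proof}
We start with a criterion. If a fibration contracts $F$, then the
fiber that contains $F$ is $rF$ for a positive integer $r$. The
bundle $\mathcal{O}_F(F)$ then has order $r$ by
\cite[Lemma~III.8.3]{BHPV}, so that $r=1$. Consequently, $F$ moves
as soon as $M\cdot F=0$ for some linear system $|M|$ of positive
dimension without fixed components. Indeed, $M^2=0$ by the Hodge
index theorem, so that $|M|$ defines a fibration that contracts $F$.
In particular, $F$ moves if its Iitaka dimension is positive.

Assume (1), and let $F^\prime$ be a fiber of a genus two fibration.
The Hodge index theorem gives
$2d\,F\cdot F^\prime=d(F+F^\prime)^2\leqslant 16$. So
$F\cdot F^\prime=0$, and $F$ moves.

Assume (2), and let $S^\prime\to S$ be such a cover. The preimage of
$F$ is a disjoint union of copies $F_1,F_2,\ldots$ of $F$. They are
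numerically equivalent by the Hodge index theorem. If $S^\prime$ is
regular, then $rF_1\sim rF_2$ for some $r>0$. If $S^\prime$ is
irregular, then its Albanese map contracts the tree of rational
curves $F_1$. Since $F_1^2=0$, the image of this map is a curve, and
$F_1$ is proportional to a fiber of its Stein factorization. In both
cases, the pull back of $F$ has positive Iitaka dimension. Hence so
does $F$.

Assume (3), and suppose that $F$ does not move. By the previous
case, $S$ is regular. Put $N=\mathcal{O}_F(F)$. If $N$ were trivial,
the sequence
$$
0\longrightarrow\mathcal{O}_S\longrightarrow\mathcal{O}_S(F)\longrightarrow N\longrightarrow 0
$$
would give $h^0(S,F)=2$. So $N$ has infinite order. On a numerically
connected curve, a non-trivial line bundle of degree zero on all
components has no sections (see \cite[Lemma~II.12.2]{BHPV}). Since
$\chi(\mathcal{O}_F)=-1$, duality on $F$ gives
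$$
h^0\big(F,\mathcal{O}_F(K_S-rF)\big)=h^1\big(F,N^{r+1}\big)=1
$$
for all $r\geqslant 0$. Writing $p_g=p_g(S)$, we conclude that
$h^0(S,K_S-(p_g-2)F)\geqslant 2$.

Let $B$ be the fixed part of $|K_S-(p_g-2)F|$, and let $M$ be a
general member of its moving part. Then $M$ is reduced and has no
component in common with $B$. By the criterion above,
$M\cdot F\geqslant 1$, so that $B\cdot F\leqslant 1$. Thus the
divisor
$$
D^\prime=\pi_*\big((p_g-2)F+M+B\big)\sim K
$$
has no component as in Lemma~\ref{lemma:I}(iii). Applying that lemma
to $D^\prime$, we get
$$
12(p_g-2)\leqslant\tau(D^\prime)\leqslant 4d+6.
$$
As $d$ is an integer, $d\geqslant 3p_g-7$. This contradicts (3).
\end{proof}

Lemmas~\ref{lemma:does-not-move} and \ref{lemma:moves} prove the
inequality in Theorem~\ref{theorem:sharp}. The assertion about
equality follows from Theorem~\ref{theorem:examples}(1).

\end{document}
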